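\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mlem}{Lemma}

\newcommand{\fref}[1]{\textnormal{(\ref{#1})}}

\begin{document}

\title{On the exceptional parameters of the B\"acklund transformation between the complex Toda and Volterra lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that every solution of the semiinfinite complex Toda lattice has a B\"acklund transformation for all values of the parameter outside a set of zero area. This set is bounded if and only if the Lax matrix is bounded uniformly in time, and it lies on a line if and only if the solution is real up to a translation. Along the way we show that a complex Jacobi matrix is bounded as soon as the eigenvalues of its finite sections are bounded.
\end{abstract}

\section{Introduction}

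Consider the semiinfinite Toda lattice
\begin{equation}\label{Toda}
\left.
\begin{aligned}
\dot{\alpha}_n(t) & = \lambda_{n+1}^2(t)-\lambda_n^2(t)  \\
\dot{\lambda}_{n+1}(t)& = \tfrac12\lambda_{n+1}(t)\left(\alpha_{n+1}(t)-\alpha_{n}(t)\right)
\end{aligned}\right\},\quad n\in \mathbf{N}=\{1,2,\dots\},\quad(\lambda_1\equiv0),
\end{equation}
whose unknowns are differentiable complex valued functions on the whole line~$t\in\mathbf{R}$. The system is a Lax equation for the Jacobi matrix
\begin{equation}\label{J}
J(t)=\begin{pmatrix} \alpha_1(t) &  \lambda_2(t)  \\
 \lambda_2(t) & \alpha_2(t)& \lambda_3(t) \\
& \lambda_3(t) & \alpha_3(t)&\ddots \\
&&\ddots&\ddots
\end{pmatrix}.
\end{equation}
Its B\"acklund transformation comes from writing~$J(t)-C$, with~$C$ a constant, as a product of two bidiagonal matrices. The factors are described by a solution of the Volterra lattice, and exchanging them gives a new solution of~\fref{Toda}. The formulas are algebraic. The analytic problem is to know for which~$C$ they are free of singularities at all sites and all times.

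The \emph{real} case was treated in~\cite{GHSZ} and~\cite{Peh}. In the \emph{complex} case, Barrios Rolan\'\i a and Hern\'andez Heredero~\cite{BH} proved that the transformation exists when the real part of~$J(t)$ is selfadjoint, the imaginary part is bounded, and~$C$ stays far enough from the spectrum of the real part. Later work studied the motion of the zeros of the associated polynomials~\cite{BG}, higher order and banded lattices~\cite{BB,B}, and the complex transforms of a fixed real Jacobi matrix~\cite{BD}. As far as we know, the existence of the complex factorization has been either assumed or deduced from a spectral hypothesis, and no converse to~\cite{BH} has been given.

In this letter we study the set of parameters for which the transformation fails, for an arbitrary solution. We show that it always has zero area, so that existence for almost every~$C$ requires no hypothesis. We then characterize the solutions for which this set is bounded, and those for which it lies on a line. These two results are converses to the complex and to the real criterion of~\cite{BH}.

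The first converse leads to a question on complex Jacobi matrices. If such a matrix is bounded, so are the eigenvalues of its finite sections, that is, the zeros of its formal orthogonal polynomials. The opposite implication is a conjecture which, to our knowledge, goes back to Aptekarev, Kaliaguine and Van Assche (see~\cite{AKV} and the survey~\cite{Be}) and has remained open. The closest result we know is Gonchar's~\cite{Gon}, by which bounded zeros force the associated Pad\'e approximants to converge near infinity. We prove the conjecture by reducing it to an extremal problem of Goldberg, in a case solved by Bergweiler and Eremenko~\cite{BE}.

\section{The exceptional set of the complex B\"acklund transformation}

The second system involved is the Volterra lattice
\begin{equation}\label{Volterra}
\dot{\gamma}_{n+1}(t)=\gamma_{n+1}(t)\left(\gamma_{n+2}(t)-\gamma_n(t)\right),\quad n\in \mathbf{N},\quad (\gamma_1\equiv 0).
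\end{equation}
Given a solution of~\fref{Toda}, we say that~$C\in\mathbf{C}$ is \emph{admissible} if there are a solution~$\{\gamma_n(t)\}$ of~\fref{Volterra} and a solution~$\{\widetilde\lambda_n(t),\widetilde\alpha_n(t)\}$ of~\fref{Toda} such that, for all~$n\in\mathbf{N}$ and~$t\in\mathbf{R}$,
\begin{align}
\lambda_{n+1}^2&=\gamma_{2n}\gamma_{2n+1}, & \alpha_{n}&=\gamma_{2n-1}+\gamma_{2n}+C,\label{first}\\
\widetilde\lambda_{n+1}^2&=\gamma_{2n+1}\gamma_{2n+2}, & \widetilde\alpha_{n}&=\gamma_{2n}+\gamma_{2n+1}+C.\label{second}
\end{align}
The remaining values of~$C$ form the \emph{exceptional set}~$E$. In these terms, the main result of~\cite{BH} says that~$C\notin E$ if, for all~$t\in\mathbf{R}$,
\begin{equation}\label{old}
\mathfrak{Re}J(t)\text{ is selfadjoint},\qquad
d\bigl(C,\operatorname{Conv}\sigma(\mathfrak{Re}J(t))\bigr)>\|\mathfrak{Im}J(t)\|.
\end{equation}
Here real and imaginary parts are taken entrywise, $\sigma$ is the spectrum, and $\operatorname{Conv}$ is the convex hull.

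Each~$\lambda_n$ solves a linear equation, so it vanishes either everywhere or nowhere. We call the solution \emph{irreducible} if~$\lambda_n\neq0$ for all~$n\geq2$; otherwise the lattice splits into independent pieces. Let~$J_n(t)$ be the leading $n\times n$ section of~$J(t)$, and put
$$Z=\bigcup_{n\in\mathbf{N}}\ \bigcup_{t\in\mathbf{R}}\sigma(J_n(t)).$$

\begin{theorem}\label{th1}
For every solution of~\fref{Toda}, the set~$E$ is contained in a countable union of~$C^1$ arcs. In particular, almost every~$C\in\mathbf{C}$ is admissible. More precisely, $Z$ is contained in such a union and~$E\subset Z$, with equality if the solution is irreducible. For~$C\notin Z$, the functions~$\gamma_n$, $\widetilde\alpha_n$, $\widetilde\lambda_n^2$ are unique.
\end{theorem}

The set~$E$ can nevertheless be dense in the plane (see Section~4). Our main result tells when it is bounded. Its statement involves
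\begin{equation}\label{kappa}
\kappa=\frac{1+\mu^2}{2\mu}=19.78\ldots,
\end{equation}
where~$\mu\approx0.0252896$ is the constant of Bergweiler and Eremenko (see Lemma~\ref{lem3}). Norms are taken in~$\ell^2$, and an unbounded matrix has infinite norm.

\begin{theorem}\label{th2}
For an irreducible solution of~\fref{Toda}, let~$\rho=\sup_{C\in E}|C|$ and $M=\sup_{t\in\mathbf{R}}\|J(t)\|$. Then
\begin{equation}\label{twosided}
\rho\leq M\leq 9\kappa\rho,
\end{equation}
and the following statements are equivalent.
\begin{itemize}
\item[(a)] Every~$C$ of sufficiently large modulus is admissible.
\item[(b)] $M<\infty$.
\item[(c)] For some~$t_0$ and some~$R>\|J(t_0)\|$, every point of the circle~$|C|=R$ is admissible.
\item[(d)] For some admissible~$C$ we have~$\sup_{n,t}|\gamma_n(t)|<\infty$.
\end{itemize}
When they hold, $\gamma_n(t)$, $\widetilde\alpha_n(t)$ and~$\widetilde\lambda_n(t)$ are bounded uniformly in~$n$ and~$t$ for each~$C$ in the unbounded component~$D$ of~$\mathbf{C}\setminus\overline E$.
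\end{theorem}

The real and imaginary parts of~$J(t)$ have norm at most~$M$, so~\fref{old} holds for~$|C|>2M$. As~$18\kappa<357$, we obtain the following converse of~\cite{BH}.

\begin{mcor}\label{cor1}
If an irreducible solution has a B\"acklund transformation for all~$|C|>R$, then the conditions~\fref{old} hold for all~$t\in\mathbf{R}$ and all~$|C|>357R$.
\end{mcor}

The upper bound in~\fref{twosided} comes from a result in which time plays no role.

\begin{theorem}\label{th3}
Let~$J$ be a constant matrix of the form~\fref{J}, with complex entries and~$\lambda_n\neq0$ for~$n\geq2$. Let~$s_n$ be the spectral radius of~$J_n$, with~$s_0=0$, and let $r_n=\max\{s_{n-2},s_{n-1},s_n\}$. Then
\begin{equation}\label{local}
|\alpha_n|\leq\kappa r_n,\qquad|\lambda_n|\leq4\kappa r_n,\qquad n\geq2,
\end{equation}
and in the first inequality~$\kappa$ cannot be replaced by a smaller absolute constant. Consequently
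\begin{equation}\label{static}
\sup_n s_n\leq\|J\|\leq9\kappa\sup_n s_n,
\end{equation}
so~$J$ is bounded if and only if the eigenvalues of all its finite sections lie in a bounded set.
\end{theorem}

For a real solution every non-real~$C$ is admissible. Our last result shows that this property singles out the real solutions.

\begin{theorem}\label{th4}
The exceptional set of an irreducible solution of~\fref{Toda} is contained in a straight line if and only if there is a constant~$c\in\mathbf{C}$ such that all the functions~$\alpha_n(t)-c$ and~$\lambda_n(t)$ are real. In that case~$E$ is the open horizontal interval~$\{\alpha_1(t):t\in\mathbf{R}\}$. In particular, every non-real~$C$ is admissible if and only if the solution is real.
\end{theorem}

\section{Proofs}

As in~\cite{Peh} and~\cite{BH}, we work with the monic polynomials~$P_n(t,z)=\det(z-J_n(t))$, which satisfy
\begin{equation}\label{rec}
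P_n=(z-\alpha_n)P_{n-1}-\lambda_n^2P_{n-2},\quad n\in\mathbf{N},\qquad P_{-1}\equiv0,\quad P_0\equiv1.
\end{equation}
Their zeros make up the set~$Z$. By~\fref{Toda}, their coefficients are smooth functions of~$t$. The first two lemmas are essentially contained in~\cite[Lemma~2]{Peh} and in Sections~3 and~4 of~\cite{BH}. We include the short proofs to make clear that no spectral hypothesis is used.

\begin{mlem}\label{lem1}
For every solution of~\fref{Toda} and~$n\in\mathbf{N}$,
\begin{equation}\label{dot}
\dot P_n=-\lambda_{n+1}^2P_{n-1},\qquad
\ddot P_n=(\alpha_{n+1}-z)\dot P_n-\lambda_{n+1}^2P_n.
\end{equation}
\end{mlem}

\noindent\underline{Proof of Lemma~\ref{lem1}}. The first formula holds for~$n=0,1$. If it holds up to~$n$, differentiation of~\fref{rec} gives
$$\dot P_{n+1}=-\lambda_{n+2}^2P_n+\lambda_{n+1}^2\left[P_n-(z-\alpha_n)P_{n-1}+\lambda_n^2P_{n-2}\right],$$
and the bracket vanishes. Differentiating the first formula we get
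$$\ddot P_n=-\lambda_{n+1}^2\left[(\alpha_{n+1}-\alpha_n)P_{n-1}-\lambda_n^2P_{n-2}\right],$$
and the second follows on eliminating~$\lambda_n^2P_{n-2}$ by~\fref{rec}.\hfill$\square$

\begin{mlem}\label{lem2}
Every~$C\notin Z$ is admissible, and the only sequence with~$\gamma_1\equiv0$ satisfying~\fref{first} is
\begin{equation}\label{gamma}
\gamma_{2n}=-\frac{P_n(t,C)}{P_{n-1}(t,C)},\qquad
\gamma_{2n+1}=-\lambda_{n+1}^2\frac{P_{n-1}(t,C)}{P_n(t,C)},\qquad n\in\mathbf{N}.
\end{equation}
If the solution is irreducible, no~$C\in Z$ is admissible.
\end{mlem}

\noindent\underline{Proof of Lemma~\ref{lem2}}. For~$C\notin Z$, the functions~\fref{gamma} satisfy~\fref{first} by~\fref{rec}. By Lemma~\ref{lem1} we have~$\gamma_{2n+1}=\dot P_n/P_n$, and so $\dot\gamma_{2n}=\gamma_{2n}(\gamma_{2n+1}-\gamma_{2n-1})$. From~$\gamma_{2n+1}=\lambda_{n+1}^2/\gamma_{2n}$ we then obtain
$$\dot\gamma_{2n+1}=\gamma_{2n+1}(\alpha_{n+1}-\alpha_n-\gamma_{2n+1}+\gamma_{2n-1})=\gamma_{2n+1}(\gamma_{2n+2}-\gamma_{2n}).$$
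Thus~\fref{Volterra} holds. Define~$\widetilde\alpha_n$, $\widetilde\lambda_{n+1}^2$ by~\fref{second}, with~$\widetilde\lambda_1=0$. By~\fref{Volterra}, the derivative of~$\widetilde\alpha_n$ is~$\widetilde\lambda_{n+1}^2-\widetilde\lambda_n^2$, and that of~$\widetilde\lambda_{n+1}^2$ is $\widetilde\lambda_{n+1}^2(\widetilde\alpha_{n+1}-\widetilde\alpha_n)$. Choosing continuous square roots, we get a solution of~\fref{Toda}.

Conversely, suppose that~\fref{first} holds for some~$C$, with~$\gamma_1\equiv0$. At~$z=C$, the recurrence~\fref{rec} reads $P_1+\gamma_2P_0=0$ and
$$P_n+\gamma_{2n}P_{n-1}=-\gamma_{2n-1}(P_{n-1}+\gamma_{2n-2}P_{n-2}),\quad n\geq2.$$
Hence~$P_n(t,C)=(-1)^n\gamma_2\gamma_4\cdots\gamma_{2n}$. For~$C\notin Z$ this forces~\fref{gamma}. For an irreducible solution no~$\gamma_{2n}$ can vanish, by~\fref{first}, so~$C\notin Z$.\hfill$\square$

\medskip
\noindent\underline{Proof of Theorem~\ref{th1}}. It only remains to cover~$Z$ by arcs. For~$0\leq k<n$ let
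$$S_{n,k}=\{(t,z)\in\mathbf{R}\times\mathbf{C}:\ \partial_z^kP_n(t,z)=0,\ \ \partial_z^{k+1}P_n(t,z)\neq0\}.$$
If~$z$ is a zero of~$P_n(t,\cdot)$ of multiplicity~$m$, then~$(t,z)\in S_{n,m-1}$. By the implicit function theorem, $S_{n,k}$ is locally the graph of a~$C^1$ function~$z(t)$, and countably many of these graphs cover it. Projecting on the~$z$ plane and letting~$n$, $k$ vary, we obtain the required arcs.\hfill$\square$

\medskip
For Theorem~\ref{th3} we need two known facts on functions holomorphic in the unit disc~$\mathbf{D}$.

\begin{mlem}\label{lem3}
Let~$f$ be holomorphic in~$\mathbf{D}$ and vanish at the origin only.
\begin{itemize}
\item[1.] \textnormal{(Hurwitz; see~\cite{Ne})} If~$f$ omits the value~$1$, then~$|f'(0)|\leq16$.
\item[2.] \textnormal{(\cite[Theorems 1.4--1.6]{BE})} If the zero of~$f$ is double and~$f-1$ has exactly one zero~$w_0$, which is simple, then~$|w_0|\geq2\mu/(1+\mu^2)=1/\kappa$. There is such a function, $f=h$, with~$w_0=1/\kappa$.
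\end{itemize}
\end{mlem}

In~\cite{BE} the extremal function has its zero at~$-\mu$ and its $1$-point at~$\mu$. Our~$h$ is its composition with~$w\mapsto(w-\mu)/(1-\mu w)$.

\medskip
\noindent\underline{Proof of Theorem~\ref{th3}}. Fix~$n\geq2$ and consider the rational function
\begin{equation}\label{H}
H(z)=-\lambda_n^2\frac{P_{n-2}(z)}{P_n(z)},\qquad\text{for which}\qquad
1-H(z)=(z-\alpha_n)\frac{P_{n-1}(z)}{P_n(z)}
\end{equation}
by~\fref{rec}. Take any~$r>r_n$ and put~$f(w)=H(r/w)$. The three polynomials in~\fref{H} are monic and have no zeros in~$|z|>r$. Therefore
$$f(w)=-\frac{\lambda_n^2}{r^2}\,w^2F_1(w),\qquad 1-f(w)=\Bigl(1-\frac{\alpha_n}{r}\,w\Bigr)F_2(w),$$
where~$F_1$, $F_2$ are holomorphic and zero-free in~$\mathbf{D}$, and equal to~$1$ at the origin.

If~$|\alpha_n|>r$, part~2 of Lemma~\ref{lem3} applies with~$w_0=r/\alpha_n$ and gives $|\alpha_n|\leq\kappa r$. If~$|\alpha_n|\leq r$, the same bound is trivial.

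It follows that~$f(w/\kappa)$ omits~$1$ in~$\mathbf{D}$. This function has a holomorphic square root~$g$, which vanishes only at the origin, omits~$\pm1$, and satisfies $|g'(0)|=|\lambda_n|/(\kappa r)$. Then~$4g/(1+g)^2$ fulfils the hypotheses of part~1, whence $4|g'(0)|\leq16$, that is, $|\lambda_n|\leq4\kappa r$. Letting~$r\to r_n$ we get~\fref{local}. The inequalities~\fref{static} follow from~\fref{local}, from~$|\alpha_1|=s_1$, and from
$$s_n\leq\|J_n\|\leq\|J\|\leq\sup_k|\alpha_k|+2\sup_k|\lambda_k|.$$

To see that~$\kappa$ is optimal, fix~$1<a<\kappa$. The function~$f(w)=h(aw/\kappa)$ is holomorphic near~$\overline{\mathbf{D}}$, with its $1$-point at~$1/a$. We can write $f=-bw^2F_1$ and~$1-f=(1-aw)F_2$, where~$b\neq0$, $F_1(0)=F_2(0)=1$, and~$F_1$, $F_2$ are holomorphic and zero-free near~$\overline{\mathbf{D}}$. Let~$T_1$, $T_2$ be their Taylor polynomials of orders~$n-2$ and~$n-1$. As~$n\to\infty$,
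$$(1-aw)T_2-bw^2T_1\longrightarrow(1-aw)F_2-bw^2F_1=1$$
uniformly on~$\overline{\mathbf{D}}$. So, for large~$n$, the three monic polynomials
$$P_{n-2}=z^{n-2}T_1(1/z),\quad P_{n-1}=z^{n-1}T_2(1/z),\quad P_n=(z-a)P_{n-1}-bP_{n-2}$$
have all their zeros in~$\mathbf{D}$. This persists under small perturbations of the monic pair~$(P_{n-1},P_{n-2})$.

Euclid's algorithm, applied to such a pair, lowers the degree by exactly one at each step unless one of finitely many rational functions of the coefficients vanishes. None of these vanishes identically, as the Chebyshev polynomials show. After a small perturbation, the algorithm therefore produces a recurrence~\fref{rec} with~$\lambda_2,\dots,\lambda_{n-1}\neq0$. Taking~$\alpha_n=a$, $\lambda_n^2=b$ and arbitrary nonzero later entries, we have a Jacobi matrix with~$r_n<1$ and~$\alpha_n=a$. Since~$a<\kappa$ was arbitrary, the proof is complete.\hfill$\square$

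\medskip
\noindent\underline{Proof of Theorem~\ref{th2}}. Since~$E=Z$, applying~\fref{static} to each~$J(t)$ gives~\fref{twosided}. This shows that (a) and (b) are equivalent, and together they imply~(c). If (c) holds, no~$P_n(t,\cdot)$ vanishes on~$|z|=R$. By the argument principle, its number of zeros in~$|z|<R$ is independent of~$t$, and for~$t=t_0$ this number is~$n$. Hence~$\rho\leq R$, which is~(a). By~\fref{first}, (d) implies~(b). It remains to deduce from~(b) the last assertion of the theorem, which contains~(d).

Assume~(b) and fix~$C\in D$. By~\fref{first} and~\fref{second} it is enough to bound~$\gamma_{2n}(t)$ for~$n\geq2$. Suppose, on the contrary, that $|\gamma_{2n_k}(t_k)|\to\infty$. Passing to a subsequence, we may assume that~$a_k=\alpha_{n_k}(t_k)$ tends to a limit~$a$. Let~$H_k$ be the function~\fref{H} for~$n=n_k$, $t=t_k$.

Each~$H_k$ is holomorphic and zero-free in~$D$, and can take the value~$1$ there only at~$a_k$. By Montel's theorem and a diagonal argument, a subsequence converges locally uniformly in the domain~$D\setminus\{a\}$, either to a holomorphic function~$H_\infty$ or to~$\infty$. Now~$P_{n-1}/P_n$ is the last diagonal entry of~$(z-J_n)^{-1}$, so
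$$|H_k(z)|\leq\frac{M^2}{(|z|-M)^2}\leq\frac14,\qquad|z|\geq3M.$$
Thus the limit is holomorphic and is not identically~$1$.

Choose a closed disc in~$D$, centred at~$C$, whose boundary contains neither~$a$ nor a zero of~$1-H_\infty$. Along the subsequence, for large~$k$, the functions
$$-\frac{P_{n_k}(t_k,z)}{P_{n_k-1}(t_k,z)}=\frac{a_k-z}{1-H_k(z)}$$
are uniformly bounded on that boundary. They are holomorphic in~$D$, so by the maximum principle they are bounded at~$z=C$. But their values at~$C$ are~$\gamma_{2n_k}(t_k)$, a contradiction.\hfill$\square$

\medskip
Theorem~\ref{th4} depends on the dynamics, through the next lemma. We use some standard facts. If~$J_n$ is real, with~$\lambda_2,\dots,\lambda_n\neq0$, then the zeros $x_1<\dots<x_n$ of~$P_n$ are real and simple, they strictly interlace with those of~$P_{n-1}$, and the residues~$m_j$ of~$P_{n-1}/P_n$ at the~$x_j$ are positive. Lemma~\ref{lem1} then gives
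\begin{equation}\label{v}
v:=\frac{\dot P_n}{P_n}=\sum_{j=1}^n\frac{c_j}{z-x_j},\qquad c_j=-\dot x_j=-\lambda_{n+1}^2m_j,
\end{equation}
and, together with~\fref{rec},
\begin{equation}\label{Riccati}
\dot v+v^2=(\alpha_{n+1}-z)v-\lambda_{n+1}^2,\qquad u:=\frac{P_{n+1}}{P_n}=z-\alpha_{n+1}+v.
\end{equation}

\begin{mlem}\label{lem4}
If an irreducible solution of~\fref{Toda} has~$Z\subset\mathbf{R}$, then it is real.
\end{mlem}

\noindent\underline{Proof of Lemma~\ref{lem4}}. The polynomials~$P_n$ are real, so by~\fref{rec} all~$\alpha_n$ and~$\lambda_n^2$ are real. For~$n\geq2$, the sign of~$\lambda_n^2$ does not depend on~$t$. Suppose that one of them is negative, and let~$n\geq1$ be the least index with~$\lambda_{n+1}^2<0$. Then~$J_n$ is real, and~\fref{v} holds with~$c_j>0$. Taking residues at~$x_j$ in the first equation of~\fref{Riccati}, we find
\begin{equation}\label{cdot}
\dot c_j=c_j(\alpha_{n+1}-x_j)-2\sum_{k\neq j}\frac{c_jc_k}{x_j-x_k}.
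\end{equation}
We shall show that a partial sum of the~$c_j$ blows up in finite time.

The poles of~$u$ divide~$\mathbf{R}$ into open intervals~$I_0,\dots,I_n$, numbered from left to right, which contain all the~$n+1$ zeros of~$P_{n+1}$. The number of zeros in each of them, with multiplicities, is independent of~$t$, because~$P_{n+1}(t,x_j)\neq0$. Since~$c_j>0$, the function~$u$ tends to~$-\infty$ at both ends of~$I_0$ and to~$+\infty$ at both ends of~$I_n$. So these two intervals contain an even number of zeros. Hence some~$I_m$ contains at least two, for otherwise the total would be at most~$n-1$. The reflected solution~$\{\lambda_k(-t),-\alpha_k(-t)\}$ of~\fref{Toda} has polynomials~$(-1)^kP_k(-t,-z)$, which exchanges the roles of~$I_m$ and~$I_{n-m}$. We may therefore assume~$m\geq1$.

Fix~$t$. There is~$\xi\in I_m$ with~$u(\xi)=0$ and~$u'(\xi)\geq0$: take a multiple zero, or else one of two consecutive simple zeros. With~$d_j=|\xi-x_j|$, these two conditions read
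\begin{equation}\label{xi}
\alpha_{n+1}=\xi+\sum_{k\leq m}\frac{c_k}{d_k}-\sum_{k>m}\frac{c_k}{d_k},\qquad\sum_{k=1}^n\frac{c_k}{d_k^2}\leq1.
\end{equation}
Put
$$y=\sum_{j\leq m}c_j,\qquad A=\sum_{j\leq m}c_jd_j,\qquad B=\sum_{j\leq m}\frac{c_j}{d_j}.$$
When we add the equations~\fref{cdot} for~$j\leq m$, the terms with~$k\leq m$ in the last sum cancel in pairs. Using the first relation in~\fref{xi}, we are left with
$$\dot y=A+yB+\sum_{j\leq m<k}c_jc_k\left(\frac{2}{d_j+d_k}-\frac1{d_k}\right).$$
For~$s>0$ we have~$2/(1+s)-1\geq-s/4$, as this amounts to $s^2-3s+4\geq0$. With~$s=d_j/d_k$, it shows that the parenthesis is at least~$-d_j/(4d_k^2)$. By the second relation in~\fref{xi}, the double sum is then at least~$-A/4$. Since $AB\geq y^2$ by the Cauchy--Schwarz inequality,
$$\dot y\geq\tfrac34A+yB\geq\sqrt{3yAB}\geq\sqrt3\,y^{3/2}.$$
This holds for every~$t$, and~$y$ does not depend on the choice of~$\xi$. So the positive function~$y^{-1/2}$ has derivative at most~$-\sqrt3/2$ on all of~$\mathbf{R}$, which is impossible.\hfill$\square$

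\medskip
\noindent\underline{Proof of Theorem~\ref{th4}}. Suppose that~$E=Z\subset c+e^{i\theta}\mathbf{R}$. The monic polynomials $e^{-in\theta}P_n(t,c+e^{i\theta}x)$ have real zeros, so their recurrence coefficients $e^{-i\theta}(\alpha_n-c)$ and~$e^{-2i\theta}\lambda_n^2$ are real. Since~$\dot\alpha_1=\lambda_2^2$, the nonzero number $e^{-i\theta}\lambda_2^2$ is real as well. Thus~$e^{i\theta}=\pm1$, and Lemma~\ref{lem4} applies to the solution~$\{\lambda_n,\alpha_n-c\}$.

For the converse we may take~$c=0$. The solution is then real and~$Z\subset\mathbf{R}$. By~\fref{v}, all zeros increase strictly with~$t$. Let~$b_n\leq\infty$ be the supremum over~$t$ of the largest zero of~$P_n$. We claim that~$b_{n+1}\leq b_n$.

If not, there are~$C>b_n$ and~$t_0$ such that the largest zero of~$P_{n+1}$ exceeds~$C$ for~$t\geq t_0$. For these~$t$, interlacing gives~$u(C)<0$, while~$v(C)<0$ by~\fref{v}. By~\fref{Riccati}, at~$z=C$ we have
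$$\dot v=-uv-\lambda_{n+1}^2<0.$$
So the logarithmic derivative of~$P_n(t,C)$ stays below a negative constant, and $P_n(t,C)\to0$ as~$t\to\infty$. This contradicts~$P_n(t,C)\geq(C-b_n)^n$ and proves the claim.

Therefore every point of~$Z$ is strictly less than~$b_1=\sup_t\alpha_1(t)$. By reflection, it is also strictly greater than~$\inf_t\alpha_1(t)$. The zero~$\alpha_1(t)$ of~$P_1$ takes every value in between, so~$E=\{\alpha_1(t):t\in\mathbf{R}\}$.\hfill$\square$

\section{Remarks and Conclusions}

Theorem~\ref{th1} contains the criterion of~\cite{BH}. Indeed, an eigenvalue of~$J_n(t)$ with unit eigenvector~$x$ equals $\langle\mathfrak{Re}J_nx,x\rangle+i\langle\mathfrak{Im}J_nx,x\rangle$, so it cannot satisfy~\fref{old}. The theorem also applies when no criterion giving an open set of parameters can exist. The functions
$$\alpha_n(t)=-t,\qquad\lambda_{n+1}(t)=i\sqrt n$$
solve~\fref{Toda}, and~$P_n(t,z)=i^n\mathit{He}_n(-i(z+t))$, where~$\mathit{He}_n$ are the monic Hermite polynomials for the weight~$e^{-x^2/2}$. Here~$C$ is exceptional exactly when~$\mathfrak{Im}\,C$ is a zero of some~$\mathit{He}_n$. Thus~$E$ is a dense countable union of horizontal lines. It has infinite length in every disc, so the size estimate of Theorem~\ref{th1} cannot be improved to locally finite length or nowhere density.

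Blow-up is a known feature of finite Toda lattices with some~$\lambda_n^2<0$~\cite{KY}. The example above shows that negative signs alone do not cause it in the semiinfinite lattice, so Lemma~\ref{lem4} does need the reality of the zeros. It also needs the evolution in time: at a single instant, $\alpha_1=0$, $\alpha_2=3$, $\lambda_2^2=-1$ give~$P_1$ and~$P_2$ with real zeros.

Many non-real solutions satisfy the conditions of Theorem~\ref{th2}. One may start from a bounded real solution and transform it with a non-real~$C$. By the last assertion of the theorem, the result is again bounded, and the process can be iterated. In the opposite direction, if~$J(t_0)$ is bounded but~$M=\infty$, then by~(c) every circle~$|C|=R>\|J(t_0)\|$ contains an exceptional parameter.

Some of the arguments reach beyond~\fref{Toda}. The covering of~$Z$ by arcs only uses that the sections depend on~$t$ in a~$C^1$ way. So, for the higher order and banded lattices of~\cite{BB,B} as well, almost every~$C$ keeps all the leading principal minors of~$J(t)-C$ away from zero for all~$t$. Theorem~\ref{th3} applies to any flow of complex Jacobi matrices with nonzero off-diagonal entries. It shows that the norm can become unbounded only if eigenvalues of finite sections escape to infinity.

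Finally, optimality has been proved only for the first inequality in~\fref{local}. We do not know the best constants in~\fref{twosided} and~\fref{static}.

\end{document}
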